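# The Dirichlet problem for nonlocal operators: a characterization of well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the nonnegative kernels, symmetric or not, for which the variational Dirichlet problem on a bounded set is uniquely solvable and obeys the weak maximum principle. Apart from Lévy integrability, we assume only that the bilinear form exists. The problem is well posed if and only if it becomes coercive after multiplication by a bounded positive function. Equivalently, no part of the domain is closed under jumps and an estimate holds on sets of small volume. In the setting of Felsinger, Kassmann and Voigt, kernels of order $\alpha\ge1$ always give a well-posed problem, and this threshold is sharp.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open and bounded. If $A$ is bounded and uniformly elliptic and $b$ is a bounded vector field, the problem
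$$-\operatorname{div}(A\nabla u)+b\cdot\nabla u=f\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega$$
has exactly one weak solution, however large $b$ is. The bilinear form need not be coercive. Solvability comes from the weak maximum principle and the Fredholm alternative [GT, Chapter 8].

We ask when the same is true of
$$\mathcal Lu(x):=\text{p.v.}\int_{\mathbb R^d}(u(x)-u(y))k(x,y)\,dy=f(x)\ \text{ in }\Omega,\qquad u=g\ \text{ on }\complement\Omega, \tag{1.1}$$
where $k\ge0$ is measurable. Let $k_s$ and $k_a$ be the symmetric and antisymmetric parts of $k$. We always assume
$$x\mapsto\int(1\wedge|x-y|^2)k_s(x,y)\,dy\ \in L^1_{loc}(\mathbb R^d).\tag{L}$$

The Hilbert space theory of (1.1) is due to Felsinger, Kassmann and Voigt [FKV]. They control $k_a$ by
$$\sup_x\int_{\{k_s\ne0\}}\frac{k_a^2(x,y)}{k_s(x,y)}\,dy\le A\tag{K}$$
or by a weaker variant $(\widetilde K)$, and prove unique solvability in two situations. Their Theorem 3.5 assumes a Poincaré–Friedrichs inequality and a sign condition on $\int k_a\,dy$, which together make the form coercive. Their Theorems 4.1 and 4.4 allow noncoercive forms. These assume (K), the lower bound
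$$\iint(u(x)-u(y))^2k_s(x,y)\,dy\,dx\ge\lambda\,\alpha(2-\alpha)\iint\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}\,dy\,dx\tag{$E_\alpha$}$$
for all $u\in L^2(\mathbb R^d)$ and some $\alpha\in(0,2)$, $\lambda>0$, and
$$|k_a|\le D^{-1}k_s\quad\text{for some }D>1.\tag{1.2}$$
Remark 4.2 of [FKV] leaves open what should replace (1.2).

Our main result, **Theorem 4.2**, uses none of these hypotheses. Call the problem well posed if it is uniquely solvable and the weak maximum principle holds. As soon as the bilinear form exists, the following are equivalent:

1. The problem is well posed.
2. For some bounded multiplier $w\ge1$ of the energy space, the kernel $w(x)k(x,y)$ has a coercive form.
3. $\Omega$ contains no *trap*, that is, no set of finite energy out of which no jump leads, and an a priori estimate holds for functions with support of small measure.

Since $w(x)k(x,y)$ defines the same equation with $f$ replaced by $wf$, every well-posed problem can be solved by the Lax–Milgram Lemma. Under $(\widetilde K)$, unique solvability alone is equivalent to these statements.

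The criterion becomes explicit for the main classes of kernels.

- Under $(\widetilde K)$ and $(E_\alpha)$, the exact replacement for (1.2) is the absence of traps. This is automatic for $\alpha\ge1$, and for no $\alpha<1$.
- The energy estimate of [FKV, Theorem 4.4] holds without the term $\|u\|_{L^2}^2$ on the right, with a structural constant that stays bounded as $\alpha\to2$.
- For kernels dominated by an integrable function of $x-y$, well-posedness is equivalent to a one-sided Poincaré–Friedrichs inequality.

One might hope that (K), (1.2) and a Poincaré–Friedrichs inequality always suffice. They do not. In fact, no condition that is stable under passing to a comparable kernel can characterize well-posedness; see Example (2) in Section 6.

**Example.** Let $0<2\beta<\alpha<1$, let $q\ge0$ be bounded and measurable, and set
$$k(x,y)=|x-y|^{-d-\alpha}\mathbf 1_{\{x_d>y_d\}}+q(x,y)|x-y|^{-d-\beta}\mathbf 1_{\{|x-y|<1\}}.\tag{1.3}$$
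Here $k_a$ has the same order as $k_s$, and both (K) and (1.2) fail. The problem is nevertheless well posed on every bounded open set. So is the problem for the variable-order kernel $b(x)|x-y|^{-d-\alpha(x)}$, which has to be truncated before [FKV, Theorem 4.4] applies.

We turn to earlier work. Conditions of type (K) come from the theory of lower bounded semi-Dirichlet forms [FU, SW]. Kassmann and Weidner [KW] relax $(\widetilde K)$ to an $L^{d/\alpha}$ condition and (1.2) to a comparison of forms, and prove interior regularity. General symmetric kernels are treated in [Ru, FHV]. For bounded nonsymmetric kernels, [CMS] characterizes the strong maximum principle by irreducibility, assuming that the operator has a positive inverse. We know of no earlier necessary and sufficient condition for the well-posedness of (1.1) with general nonsymmetric kernels.

Several of our tools have classical models. For matrices, our criterion corresponds to the characterization of nonsingular M-matrices by diagonal Lyapunov stability and by chained diagonal dominance [BP, Chapter 6]. Our Gårding inequality adapts the logarithmic estimates used in [MV, JMV] for Schrödinger operators with distributional potentials. The weight $w$ is built from the ground state identity and the iteration of Rubio de Francia [RdF]. Maximum principles on sets of small volume are familiar from [BNV]. The step showing that a subsolution attains its supremum on a set of positive measure follows [GT] and [FKV].

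Section 2 fixes the setting. Section 3 proves a Gårding inequality and constructs $w$. Section 4 contains the maximum principle and the main theorem. Section 5 gives explicit criteria and uniform estimates. Section 6 contains examples and an index of conditions.

## 2. Function spaces and variational solutions

### 2.1. Function spaces

We abbreviate $u_x=u(x)$ and $k=k(x,y)$. Double integrals are over $\mathbb R^d\times\mathbb R^d$ unless stated otherwise, and pointwise statements hold almost everywhere. Put
$$[u,v]=\iint(u_x-u_y)(v_x-v_y)k_s,\qquad [u]^2=[u,u],\qquad\|u\|^2=\|u\|_2^2+[u]^2 .$$
The space $H=\{u\in L^2(\mathbb R^d):u=0\text{ on }\complement\Omega,\ [u]<\infty\}$ is a Hilbert space [FKV, Lemma 2.3]. We denote its nonnegative elements by $H_+$ and the norm of its dual $H^*$ by $\|\cdot\|_*$. For $f\in H^*$, $f\ge0$ means $\langle f,\varphi\rangle\ge0$ for all $\varphi\in H_+$.

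We use three elementary facts.

- If $u_1,\dots,u_m\in H$, and $\Psi$ is Lipschitz on a set containing $0$ and the values of $(u_1,\dots,u_m)$, with $\Psi(0)=0$, then $\Psi(u_1,\dots,u_m)\in H$.
- A bounded sequence in $H$ that converges almost everywhere or in $L^1$ converges weakly in $H$ to the same limit.
- By (L), the function $e=\operatorname{dist}(\cdot,\complement\Omega)$ belongs to $H$. It is positive in $\Omega$.

### 2.2. Variational formulation of the Dirichlet problem

Besides (L), our only standing assumption is that the form exists:

**(B)** For all $u,\varphi\in H$, the integrals $\iint_{|x-y|>\varepsilon}(u_x-u_y)\varphi_xk_a$ converge absolutely and have a finite limit as $\varepsilon\to0$.

We set
$$\mathcal E(u,\varphi)=\tfrac12[u,\varphi]+\lim_{\varepsilon\to0}\iint_{|x-y|>\varepsilon}(u_x-u_y)\varphi_xk_a .$$
Each truncated form is continuous by the closed graph theorem. By the Banach–Steinhaus theorem, $|\mathcal E(u,\varphi)|\le M\|u\|\|\varphi\|$ for some $M$. Thus $\langle\mathcal Lu,\varphi\rangle=\mathcal E(u,\varphi)$ defines a bounded operator $\mathcal L:H\to H^*$.

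Condition $(\widetilde K)$ of [FKV] asks for a symmetric kernel $\widetilde k$ such that
$$\iint(u_x-u_y)^2\widetilde k\le A_1[u]^2\ \text{ for }u\in L^2(\mathbb R^d),\qquad\sup_x\int\frac{k_a^2}{\widetilde k}\,dy\le A_2 .\tag{$\widetilde K$}$$
It implies (B) by the Cauchy–Schwarz inequality, and $\mathcal E$ is then the form of [FKV].

**Definition 2.1.** The *weak maximum principle* holds if $u\in H$ and $\mathcal Lu\le0$ imply $u\le0$. The Dirichlet problem is *well posed* if, in addition, $\mathcal L:H\to H^*$ is bijective.

Complement data are handled by subtraction. If $\mathcal E(g,\cdot)\in H^*$, then (1.1) means that $u-g\in H$ and $\mathcal L(u-g)=f-\mathcal E(g,\cdot)$. Under (K), this covers every $g$ with $g|_\Omega\in L^2(\Omega)$ and $[g]_V^2:=\int_\Omega\int(g_x-g_y)^2k_s<\infty$. Indeed, the Cauchy–Schwarz inequality gives
$$\|\mathcal E(g,\cdot)\|_*\le(1+\sqrt A)\,[g]_V .\tag{2.1}$$

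The next lemma lets us work with integrands although $\mathcal E$ is only a principal value.

**Lemma 2.2.** *Let $u_i,\varphi_i\in H$ for $1\le i\le m$, and let $F(x,y)=\sum_i(u_i(x)-u_i(y))\varphi_i(x)$. If $Fk\ge0$, then $\sum_i\mathcal E(u_i,\varphi_i)=\iint Fk$.*

*Proof.* By exchanging $x$ and $y$, we see that $\mathcal E(u,\varphi)$ is the limit of the integrals over $\{|x-y|>\varepsilon\}$ of
$$\tfrac12(u_x-u_y)\big[(\varphi_x-\varphi_y)k_s+(\varphi_x+\varphi_y)k_a\big]=\tfrac12(u_x-u_y)\big[\varphi_xk(x,y)-\varphi_yk(y,x)\big].\tag{2.2}$$
The sum of these integrands over $i$ is $\frac12[(Fk)(x,y)+(Fk)(y,x)]$. Now use monotone convergence. ∎

In particular, let $v\in H$ and $t\ge0$, and let $\varphi\in H_+$ vanish on $\{v\le t\}$. Then
$$\mathcal E((v-t)_+,\varphi)\le\mathcal E(v,\varphi),\tag{2.3}$$
because the difference of the two sides corresponds to $F=(t-v_y)_+\varphi_x\ge0$.

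### 2.3. Traps, small sets and a one-sided Poincaré–Friedrichs inequality

**Definition 2.3.** A *trap* is a measurable set $Z\subset\Omega$ with $|Z|>0$ and $\mathbf 1_Z\in H$ such that $k=0$ on $Z\times\complement Z$.

Under (K) the requirement $\mathbf 1_Z\in H$ is automatic, since $|k_a|=k_s$ on $Z\times\complement Z$. For $u\in H_+$ define
$$N(u)=\sup\{\mathcal E(u,\varphi):\varphi\in H_+,\ \|\varphi\|\le1,\ \varphi=0\text{ on }\{u=0\}\}.$$
Then $\mathcal E(u,u)\le N(u)\|u\|$. By (2.3), for $v\in H$, $f\in H^*$ and $t\ge0$,
$$\mathcal Lv\le f\quad\Longrightarrow\quad N((v-t)_+)\le\|f\|_* .\tag{2.4}$$
Our two conditions are the following.

**(T)** $\Omega$ contains no trap.

**(S)** There are $\delta,C_S>0$ such that $\|u\|\le C_SN(u)$ for all $u\in H_+$ with $|\{u>0\}|\le\delta$.

Condition (S) holds, for example, if $\mathcal E$ is coercive on nonnegative functions with support of small measure. A sufficient condition for (T) is the one-sided inequality
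$$\|u\|_2^2\le C_+\,\mathcal E_+(u)\ \text{ for all }u\in H_+,\qquad\mathcal E_+(u):=\iint(u_x-u_y)_+^2\,k .\tag{$P_+$}$$
Under (1.2) we have $\mathcal E_+(u)\ge\frac12(1-D^{-1})[u]^2$. In that case $(P_+)$ follows from the usual Poincaré–Friedrichs inequality $\|u\|_2^2\le C_P[u]^2$.

## 3. Gårding inequality and Lax–Milgram Lemma

Conditions (L) and (B) are in force throughout Sections 3 to 5.

### 3.1. Gårding inequality

Call a measurable $\rho:\Omega\to[1,\infty)$ a *Gårding weight* if there are $c_0,C_0>0$ such that
$$\|u\|_\rho^2:=\int_\Omega\rho u^2\le C_0\|u\|^2,\qquad\mathcal E(u,u)+\|u\|_\rho^2\ge c_0\|u\|^2\qquad(u\in H).\tag{3.1}$$
We say that **(G)** holds if $\rho$ can be taken to be a constant $\gamma$. This is the case under $(\widetilde K)$, with $c_0=\frac14$ and $\gamma=\gamma(A_1,A_2)$ [FKV, Lemma 3.1]. If we allow a variable weight, no hypothesis is needed.

**Theorem 3.1.** *A Gårding weight exists.*

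*Proof.* **Step 1: a positive function.** By (2.2),
$$p(u,\varphi):=\mathcal E(u,\varphi)+\mathcal E(\varphi,u)-[u,\varphi]=\lim_{\varepsilon\to0}\iint_{|x-y|>\varepsilon}(u_x\varphi_x-u_y\varphi_y)k_a .$$
So $p(u,\varphi)$ depends only on the product $u\varphi$. Put $t=1/(4M+2)$ and
$$a(u,\varphi)=(u,\varphi)_{L^2}+[u,\varphi]+t\,p(u,\varphi).$$
Then $|t\,p(u,u)|\le\frac12\|u\|^2$, so $a$ is symmetric, bounded and coercive. Also $a(v_+,v_-)=[v_+,v_-]\le0$, whence $a(v_+,v_+)\le a(v,v_+)$.

Let $h\in H$ solve $a(h,\varphi)=\int\varphi$ for all $\varphi\in H$. Taking $v=-h$ shows that $h\ge0$. The space
$$\mathcal D_h=\{u\in H:|u|\le\Lambda h\text{ for some }\Lambda>0\}$$
is dense in $H$. Indeed, for $u\in H_+$ the function $r_\Lambda=(u-\Lambda h)_+$ satisfies
$$\tfrac12\|r_\Lambda\|^2\le a(u-\Lambda h,r_\Lambda)=a(u,r_\Lambda)-\Lambda\int r_\Lambda .$$
Hence $r_\Lambda$ is bounded in $H$ and tends to $0$ in $L^1$ as $\Lambda\to\infty$. It therefore tends to $0$ weakly, and then strongly by the same inequality. Finally, $u-r_\Lambda\in\mathcal D_h$. Taking $u=e$ shows that $h>0$ in $\Omega$.

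**Step 2: a logarithmic estimate.** Let $u\in\mathcal D_h$. Then $u^2/h\in H_+$ and $p(h,u^2/h)=p(u,u)$. Thus
$$0\le a(h,u^2/h)=\|u\|_2^2+[h,u^2/h]+t\,p(u,u).\tag{3.2}$$
Where $h_x>h_y$, put $\theta=1-h_y/h_x\in(0,1]$ and $\Delta=u_x-u_y$. We have $\theta/(1-\theta)\ge\theta+\theta^2$ for $\theta<1$, and $u_y=0$ if $\theta=1$. Hence
$$I:=(h_x-h_y)\Big(\frac{u_x^2}{h_x}-\frac{u_y^2}{h_y}\Big)\le\theta(u_x^2-u_y^2)-\theta^2u_y^2\le2\theta|u_x||\Delta|-\theta^2u_y^2 .$$
Young's inequality and $\theta^2u_y^2\ge\frac12\theta^2u_x^2-\Delta^2$ give two bounds:
$$I\le5\Delta^2-\tfrac14\theta^2u_x^2,\qquad I\le\tfrac t2\Delta^2+\tfrac2t\theta^2u_x^2 .$$
Set $W(x)=\int(1-h_y/h_x)_+^2k_s\,dy$ for $x\in\Omega$. Since $[h,u^2/h]=2\iint_{h_x>h_y}Ik_s$, we obtain
$$[h,u^2/h]\le5[u]^2-\tfrac12\int Wu^2,\qquad[h,u^2/h]\le\tfrac t2[u]^2+\tfrac4t\int Wu^2 .$$
The first bound and (3.2) yield $\int Wu^2\le11\|u\|^2$. The second bound and (3.2) yield
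$$\mathcal E(u,u)=\tfrac12[u]^2+\tfrac12p(u,u)\ge\tfrac14[u]^2-\tfrac1{2t}\|u\|_2^2-\tfrac2{t^2}\int Wu^2 .$$
Both inequalities extend to $H$ by density, the first with Fatou's lemma. Take $\rho=1+\frac1{2t}+\frac2{t^2}W$. ∎

Fix a Gårding weight $\rho$ and put $\mathcal L_\sigma=\mathcal L+\sigma\rho$ for $\sigma\in\mathbb R$. By the Lax–Milgram Lemma, $\mathcal L_1$ is invertible. Its inverse is positive: if $\mathcal L_1u\le0$, testing with $u_+$ and using (2.3) gives $u_+=0$.

Whenever $\mathcal L_\sigma$ has a positive inverse, $Q_\sigma g=\mathcal L_\sigma^{-1}(\rho g)$ defines a positive bounded operator from $L^2(\rho)$ to $H$. If $0\le\eta\|Q_\sigma\|_{L^2(\rho)\to L^2(\rho)}<1$, then $\mathcal L_{\sigma-\eta}$ has the positive inverse
$$\mathcal L_{\sigma-\eta}^{-1}=\sum_{n\ge0}(\eta Q_\sigma)^n\mathcal L_\sigma^{-1}.\tag{3.3}$$

**Proposition 3.2.** *Suppose that there is a Gårding weight $\rho\in L^1(\Omega)$. If $\mathcal L$ is bijective, then the weak maximum principle holds.*

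*Proof.* Let $0\le g\le1$ and $v=(Q_1g-1)_+$. By (2.3),
$$\mathcal E(v,v)+\|v\|_\rho^2\le\int\rho(g-1)v\le0 .$$
So $0\le Q_1g\le1$. As $\rho\in L^1$, the sequence $(Q_1^ng)_{n\ge1}$ is bounded in $H$. For $0<\sigma<1$, the nonnegative function $\sum_{n\ge0}(1-\sigma)^nQ_1^{n+1}g$ therefore solves $\mathcal L_\sigma u=\rho g$.

For small $\sigma$, $\mathcal L_\sigma$ is invertible, and $\mathcal L_\sigma^{-1}\to\mathcal L^{-1}$ as $\sigma\to0$. Hence $\mathcal L^{-1}(\rho g)\ge0$. By scaling and truncation this holds for all nonnegative $g\in L^2(\rho)$. For $f\ge0$ in $H^*$ we conclude that
$$\mathcal L^{-1}f=\mathcal L_1^{-1}f+\mathcal L^{-1}(\rho\,\mathcal L_1^{-1}f)\ge0 .\qquad∎$$

**Remark 3.3.** An integrable weight exists under (G). It also exists if (B) holds for a bounded open set $\Omega'\supset\overline\Omega$. To see this, apply Theorem 3.1 to $\Omega'$ and insert in (3.1) a Lipschitz cutoff equal to $1$ on $\Omega$.

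### 3.2. The Lax–Milgram Lemma with a weight

A *multiplier* is a bounded function $w$ such that $u\mapsto wu$ is bounded on $H$. By (2.2), $(u,\varphi)\mapsto\mathcal E(u,w\varphi)$ is the form of the kernel $w(x)k(x,y)$.

**Theorem 3.4.** *If the Dirichlet problem is well posed, there is a multiplier $w\ge1$ such that $\mathcal E(u,wu)\ge\|u\|^2$ for all $u\in H$.*

*Proof.* By (3.3) there is $\kappa>0$ such that $\mathcal A=\mathcal L_{-\kappa}$ has a positive inverse. By duality, so does its adjoint $\mathcal A^*:H\to H^*$.

**Step 1: supersolutions above a given function.** Let $\psi\in H_+$. Stampacchia's theorem [St] on variational inequalities applies to the coercive operator $\mathcal L_1$ and the closed convex set $\{\zeta\in H:\zeta\ge\psi\}$. It gives $v\ge\psi$ with
$$\langle\mathcal L_1v,\zeta-v\rangle\ge0\quad\text{for all }\zeta\ge\psi .$$
Hence $\mathcal L_1v\ge0$, and $\zeta=\psi$ gives $\|v\|\le C\|\psi\|$. Put $R\psi=\mathcal A^{-1}\mathcal L_1v$. Since $\mathcal A(R\psi-v)=(1+\kappa)\rho v\ge0$, we obtain
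$$R\psi\ge\psi,\qquad\mathcal AR\psi\ge0,\qquad\|R\psi\|\le C_1\|\psi\|,$$
where $C_1\ge1$ is independent of $\psi$. In the same way we construct $R^*\psi$ for $\mathcal A^*$, and we may use the same $C_1$.

**Step 2: two comparable supersolutions.** Define $h_0=Re$, $h_n^*=R^*h_n$ and $h_{n+1}=Rh_n^*$. With $q=1/(2C_1^2)$, the series $h=\sum q^nh_n$ and $h^*=\sum q^nh_n^*$ converge in $H$. From $h_n\le h_n^*\le h_{n+1}$ we get
$$e\le h\le h^*\le h/q,\qquad\mathcal Ah\ge0,\qquad\mathcal A^*h^*\ge0 .$$
Set $w_0=h^*/h$ in $\Omega$ and $w_0=1$ elsewhere.

The space $\mathcal D_h$ is dense for this $h$ too. For $u\in H_+$ and $r_\Lambda=(u-\Lambda h)_+$, (2.3) and $\mathcal Lh\ge0$ give
$$c_0\|r_\Lambda\|^2\le\mathcal E(u,r_\Lambda)+\|r_\Lambda\|_\rho^2 .$$
Here $\|r_\Lambda\|_\rho\to0$ by dominated convergence. So $r_\Lambda\to0$ weakly, and then strongly.

**Step 3: positivity.** Let $u\in\mathcal D_h$. Put $z=u/h$ in $\Omega$ and $z=0$ elsewhere. The functions $hz^2$, $h^*z^2$ and $w_0^\theta u$, $\theta\in\mathbb R$, belong to $H$. Indeed, they are one-homogeneous functions of $(u,h,h^*)$ with bounded gradient on the convex cone $\{|u|\le\Lambda h,\ h\le h^*\le h/q\}$. Expanding both sides verifies the identity
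$$2(u_x-u_y)h_x^*z_x-(h_x-h_y)h_x^*z_x^2-(h_xz_x^2-h_yz_y^2)h_x^*=h_x^*h_y(z_x-z_y)^2 .$$
Lemma 2.2 and Step 2 now give
$$2\mathcal E(u,w_0u)\ge\mathcal E(h,h^*z^2)+\mathcal E(hz^2,h^*)\ge2\kappa\int\rho\,hh^*z^2\ge2\kappa\|u\|_\rho^2 .\tag{3.4}$$

**Step 4: $w_0$ is a multiplier.** Let $0\le u\in\mathcal D_h$ and $\tau=\log(w_0(x)/w_0(y))$, so that $|\tau|\le\log(1/q)$. Put
$$X=\iint u_xu_y\tau^2k=\iint u_xu_y\tau^2k_s,\qquad\Gamma(\theta)=\mathcal E(w_0^{-\theta}u,w_0^\theta u).$$
The integrand of $\Gamma(\theta)$ is $(u_x^2-u_xu_ye^{\theta\tau})k$.

For $0<\theta\le\frac12$ let $b=2\theta/(1+2\theta)\ge\theta$. Then $(1-b)\theta=b/2$, and therefore
$$(1-b)e^{-\theta\tau}+be^{\tau/2}-1\ge b\,(e^{\tau/2}-1-\tau/2)\ge c\,\theta\tau^2,$$
with $c=c(q)>0$. By Lemma 2.2,
$$c\,\theta X\le\Gamma(0)-(1-b)\Gamma(-\theta)-b\,\Gamma(\tfrac12).$$
In particular $X<\infty$. Moreover $\Gamma(\frac12)\ge0$, by (3.4) applied to $w_0^{-1/2}u$.

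For $|\theta|\le1$ we have
$$|w_0^\theta(x)u_x-w_0^\theta(y)u_y|\le C|u_x-u_y|+C|\theta\tau|\,(u_x\wedge u_y),$$
and so
$$\|w_0^\theta u\|^2\le C(\|u\|^2+\theta^2X).\tag{3.5}$$
Using (3.5) to bound $\Gamma(-\theta)$, we obtain $\theta X\le C(\|u\|^2+\theta^2X)$ with $C$ independent of $\theta$ and $u$. A small fixed $\theta$ gives $X\le C\|u\|^2$. Then (3.5) with exponent $1$ gives $\|w_0u\|\le C\|u\|$. This extends to all of $H$ by splitting $u=u_+-u_-$ and by density.

Consequently (3.4) yields $\mathcal E(u,w_0u)\ge\kappa\|u\|_\rho^2$ on $H$. By (3.1), the function $w=(1+w_0/\kappa)/\min(c_0,1)$ has the required properties. ∎

## 4. Weak maximum principle and well-posedness

### 4.1. Weak maximum principle

From (3.1) we have
$$c_0\|u\|^2\le N(u)\|u\|+\|u\|_\rho^2\qquad(u\in H_+).\tag{4.1}$$

**Theorem 4.1.** *Conditions (T) and (S) imply the weak maximum principle.*

*Proof.* Suppose that $\mathcal Lu\le0$ and $m=\operatorname{ess\,sup}u>0$. By (2.4), $N((u-t)_+)=0$ for all $t\ge0$. By (S), it follows that $|\{u>t\}|>\delta$ for $0\le t<m$. Since $u\in L^2$, we get $m<\infty$, and the set $Z=\{u=m\}$ has measure at least $\delta$.

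For $m/2\le t<m$ let $\psi_t=(u-t)_+/(m-t)$. Then $0\le\psi_t\le2u_+/m$ and $N(\psi_t)=0$. By (4.1), the family $\psi_t$ is bounded in $H$. It converges pointwise to $\mathbf 1_Z$ as $t\uparrow m$, so $\mathbf 1_Z\in H$. Lemma 2.2 gives
$$0\ge\mathcal E(u,\mathbf 1_Z)=\int_Z\int_{\complement Z}(m-u_y)\,k(x,y)\,dy\,dx .$$
As $u<m$ on $\complement Z$, the set $Z$ is a trap. This contradicts (T). ∎

### 4.2. Characterization of well-posedness

**Theorem 4.2.** *Let $\Omega$ be open and bounded, and let $k$ satisfy (L) and (B). The following are equivalent.*

*(i) The Dirichlet problem is well posed.*

*(ii) There is a multiplier $w\ge1$ such that $\mathcal E(u,wu)\ge\|u\|^2$ for all $u\in H$.*

*(iii) Conditions (T) and (S) hold.*

*If there is an integrable Gårding weight, for instance under $(\widetilde K)$, these statements are also equivalent to the bijectivity of $\mathcal L:H\to H^*$.*

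*Proof.* The implication (i) ⇒ (ii) is Theorem 3.4, and the last assertion is Proposition 3.2.

Assume (ii). A trap $Z$ would satisfy $\mathcal E(\mathbf 1_Z,w\mathbf 1_Z)=0$ by Lemma 2.2, so (T) holds. The test function $wu$ gives
$$\|u\|\le CN(u)\quad\text{for all }u\in H_+,\tag{4.2}$$
which contains (S).

Now assume (iii). In view of Theorem 4.1, it remains to invert $\mathcal L$.

**Step 1: an a priori estimate.** We claim that
$$u\in H_+,\ \ \mathcal Lu\le f\quad\Longrightarrow\quad\|u\|\le C\|f\|_* .\tag{4.3}$$
Otherwise there are $u_n\in H_+$ with $\|u_n\|=1$, $\mathcal Lu_n\le f_n$ and $\|f_n\|_*\to0$. A subsequence converges weakly to some $u\ge0$ with $\mathcal Lu\le0$. By Theorem 4.1, $u=0$. Hence $\int u_n\to0$, and $u_n\to0$ in measure.

Fix $t>0$. Since $e>0$ in $\Omega$, the function $v_n=(u_n-te)_+$ satisfies $|\{v_n>0\}|\le\delta$ for large $n$. By (S) and (2.4),
$$\|v_n\|\le C_S\big(\|f_n\|_*+tM\|e\|\big).$$
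As $0\le u_n\le v_n+te$, we get $\limsup\|u_n\|_\rho\le Ct$ with $C$ independent of $t$. Thus $\|u_n\|_\rho\to0$. Now (4.1) gives $c_0\le\|f_n\|_*+\|u_n\|_\rho^2\to0$, a contradiction.

**Step 2: continuation.** Suppose that $\sigma\in[0,1]$ and that $\mathcal L_\sigma$ has a positive inverse. For $g\in L^2(\rho)$, the function $u=Q_\sigma|g|$ satisfies $|Q_\sigma g|\le u$ and $\mathcal Lu\le\rho|g|$. By (4.3), the norm of $Q_\sigma$ on $L^2(\rho)$ is bounded independently of $\sigma$. We may therefore use (3.3) to decrease $\sigma$ in steps of a fixed size. Starting from $\sigma=1$, we reach $\sigma=0$ in finitely many steps. ∎

Examples (2) and (3) below show that neither (S) nor (T) can be omitted.

## 5. Explicit criteria and uniform estimates

### 5.1. Compact embeddings

**Theorem 5.1.** *Assume (G) and that $H$ embeds compactly in $L^2$. Then each of the following is equivalent to (T): existence of a solution for every $f\in H^*$, uniqueness of solutions, and the weak maximum principle.*

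*Proof.* By compactness, the squares of the functions in the unit ball of $H$ are uniformly integrable. So for every $\eta>0$ there is $\delta>0$ such that
$$|\{u\ne0\}|\le\delta\quad\Longrightarrow\quad\|u\|_2^2\le\eta\|u\|^2 .\tag{5.1}$$
With $\eta=c_0/(2\gamma)$, inequality (4.1) gives (S). Hence (T) implies all three properties, by Theorem 4.2.

Conversely, $\mathcal L$ is a compact perturbation of $\mathcal L_1$. So existence and uniqueness are each equivalent to bijectivity, which implies the maximum principle by Proposition 3.2. The maximum principle excludes traps, because a trap $Z$ satisfies $\mathcal L\mathbf 1_Z\le0$ by Lemma 2.2. ∎

Let $\nu\ge0$ be an even function with $\int(1\wedge|\xi|^2)\nu<\infty$ and $\int\nu=\infty$. We generalize $(E_\alpha)$ to
$$\iint(u_x-u_y)^2\nu(x-y)\le\|u\|^2\qquad(u\in H).\tag{$E_\nu$}$$
Let $\|u\|_\nu^2$ denote the left side plus $\|u\|_2^2$. By [JW, Theorem 1.1], a set of functions that vanish outside $\Omega$ and is bounded in $\|\cdot\|_\nu$ is relatively compact in $L^2$.

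**Theorem 5.2.** *Assume (G), $(E_\nu)$, and one of the following conditions:*

*(a) $\int(1\wedge|\xi|)\nu(\xi)\,d\xi=\infty$;*

*(b) $(P_+)$ holds.*

*Then the Dirichlet problem is well posed, and $\|u\|\le C\|\mathcal Lu\|_*$ for all $u\in H$. The constant depends only on $\Omega,\nu,c_0,\gamma$ and, in case (b), on $C_+$.*

*Proof.* **Step 1: well-posedness.** Let $Z\subset\Omega$ have positive measure, let $\xi\ne0$, and put $n=\lfloor\operatorname{diam}\Omega/|\xi|\rfloor+1$. Then
$$|Z|=|Z\setminus(Z+n\xi)|\le n\,|Z\setminus(Z+\xi)| .$$
Hence $\|\mathbf 1_Z\|_\nu^2\ge c|Z|\int(1\wedge|\xi|)\nu$, which is infinite in case (a). So (T) holds in both cases, and Theorem 5.1 applies.

**Step 2: a limit of counterexamples.** Suppose that there is no uniform constant. Then there are admissible kernels $k_n$ and functions of norm one whose images under the corresponding operators tend to zero. Pass to their positive or negative parts and use (2.4). We obtain $u_n\ge0$ with
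$$\tfrac12\le\|u_n\|_n\le1,\qquad N_n(u_n)\to0,$$
where the index $n$ refers to the kernel $k_n$. Along a subsequence, $u_n\to u$ in $L^2$ and almost everywhere.

For $t\ge0$, (2.3) and (4.1) give
$$c_0\|(u_n-t)_+\|_n^2\le N_n(u_n)+\gamma\|(u_n-t)_+\|_2^2 .$$
Taking $t=0$ shows that $u\ne0$. Fatou's lemma gives
$$c_0\|(u-t)_+\|_\nu^2\le2\gamma\|(u-t)_+\|_2^2 .\tag{5.2}$$
By (5.1) for the norm $\|\cdot\|_\nu$, there is $\delta>0$ with $|\{u>t\}|>\delta$ whenever $0\le t<m:=\operatorname{ess\,sup}u$. So $m<\infty$, and $Z=\{u=m\}$ has positive measure. Dividing (5.2) by $(m-t)^2$ and letting $t\uparrow m$ gives $\|\mathbf 1_Z\|_\nu<\infty$. In case (a) this contradicts Step 1.

**Step 3: case (b).** Fix $\varepsilon>0$ and put
$$\Phi(t)=\int_0^t\frac{ds}{m+\varepsilon-(s\wedge m)},\qquad z_n=\Phi(u_n\wedge m).$$
The function $\Phi$ is convex, and both $\Phi$ and $\Phi\Phi'$ are Lipschitz on $[0,\infty)$. Let
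$$B(a,b)=(a-b)\Phi'(a)-\Phi(a)+\Phi(b)\ge0 .$$
For $b<a$ we have $B(a,b)=B(a\wedge m,b\wedge m)=e^s-1-s\ge s^2/2$, where $s=\Phi(a\wedge m)-\Phi(b\wedge m)$. Lemma 2.2 and (G) therefore give
$$\begin{aligned}\tfrac12\iint z_n(x)(z_n(x)-z_n(y))_+^2k_n&\le\mathcal E_n\big(u_n,(\Phi\Phi')(u_n)\big)-\mathcal E_n\big(\Phi(u_n),\Phi(u_n)\big)\\&\le C_\varepsilon N_n(u_n)+\gamma\|\Phi(u_n)\|_2^2 .\end{aligned}$$
Apply $(P_+)$ to $z_n^{3/2}$, use $(a^{3/2}-b^{3/2})_+^2\le\frac94a(a-b)_+^2$, and let $n\to\infty$. This yields
$$\|\Phi(u)\|_3^3\le\tfrac92C_+\gamma\|\Phi(u)\|_2^2\le\tfrac92C_+\gamma|\Omega|^{1/3}\|\Phi(u)\|_3^2 .$$
Thus $\|\Phi(u)\|_3$ is bounded independently of $\varepsilon$. But $\Phi(u)=\log(1+m/\varepsilon)$ on $Z$, a contradiction. ∎

The proof does not give an explicit value for $C$.

**Corollary 5.3.** *Assume (L), $(\widetilde K)$ and $(E_\alpha)$.*

*(i) The Dirichlet problem is well posed if and only if (T) holds.*

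*(ii) If $\alpha\ge1$, it is always well posed, and $\|u\|\le C\|\mathcal Lu\|_*$ with $C=C(\Omega,\lambda,A_1,A_2)$.*

*(iii) If $\alpha\ge\alpha_0>0$ and (1.2) holds, the same is true with $C=C(\Omega,\lambda,A_1,A_2,\alpha_0,D)$.*

*If (K) holds in (ii) or (iii), the solution of (1.1) satisfies $[u]_V\le C(\|f\|_*+[g]_V)$, with the same dependence of $C$.*

*Proof.* The right side of $(E_\alpha)$ is at least $c(d)\lambda\int|\zeta|^\alpha|\hat u|^2$, and $|\zeta|^{\alpha_0}\le1+|\zeta|^\alpha$ for $\alpha_0\le\alpha$. So $(E_\nu)$ holds with $\nu(\xi)=c(d,\lambda,\alpha_0)|\xi|^{-d-\alpha_0}$.

Part (i) is now Theorem 5.1, and (ii) is Theorem 5.2(a) with $\alpha_0=1$. For (iii), the constant $C_P$ is uniform in $\alpha\ge\alpha_0$ [FKV, Lemma 2.9], so Theorem 5.2(b) applies. The last claim follows from (2.1). ∎

### 5.2. A criterion without compactness

**Theorem 5.4.** *Assume (L) and $k_a^2(x,y)\le\mu(x-y)k_s(x,y)$ for some nonnegative $\mu\in L^1(\mathbb R^d)$. Then the Dirichlet problem is well posed if and only if $(P_+)$ holds.*

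*Proof.* Condition (K) holds with $A=\|\mu\|_1$, and hence so do (B) and (G).

Suppose that $(P_+)$ holds. Then (T) holds. For $u\in H_+$, (2.2) and $u_x+u_y=|u_x-u_y|+2(u_x\wedge u_y)$ give
$$\mathcal E(u,u)=\mathcal E_+(u)+\iint(u_x-u_y)(u_x\wedge u_y)k_a .$$
If $|\{u>0\}|\le\delta$, the last integral is at most $\omega[u]\|u\|_2$ in absolute value, where $\omega^2=\sup_{|E|\le\delta}\int_E\mu$. Consequently
$$c_0\|u\|^2\le\mathcal E(u,u)+\gamma C_+\mathcal E_+(u)\le(1+\gamma C_+)\,\mathcal E(u,u)+\gamma C_+\omega\|u\|^2 .$$
Since $\omega\to0$ as $\delta\to0$, condition (S) follows, and Theorem 4.2 applies.

For the converse, let $u,\varphi\in H_+$ and write
$$\mathcal E(u,\varphi)=\tfrac12\iint(u_x-u_y)(\varphi_x-\varphi_y)(k_s-|k_a|)+2\iint(u_x-u_y)\varphi_x(k_a)_+ .$$
The kernel $k_s-|k_a|$ is symmetric and bounded by $k$, and $k_s\le k$ where $k_a>0$. The Cauchy–Schwarz inequality therefore gives $N(u)\le(1+2\sqrt A)\,\mathcal E_+(u)^{1/2}$. If the problem is well posed, (4.2) yields $(P_+)$. ∎

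## 6. Examples of kernels

### 6.1. Integrable kernels

**(1)** Let $\nu_1(y-x)\le k(x,y)\le\nu_2(y-x)$, where $0\le\nu_1\not\equiv0$ and $\nu_2\in L^1$. Theorem 5.4 applies with $\mu$ the even part of $\nu_2$.

To check $(P_+)$, choose $r>0$ with $\int_{|\xi|>r}\nu_1>0$ and an integer $n>\operatorname{diam}\Omega/r$. For $|\xi|>r$ and $u\in H_+$, telescoping along $x,x+\xi,\dots,x+n\xi$ gives
$$\|u\|_2^2\le n^2\int(u(x)-u(x+\xi))_+^2\,dx .$$
Integration against $\nu_1$ proves $(P_+)$, so the problem is well posed. This includes Examples (5) and (6) of [FKV], which in general satisfy neither their sign condition nor $(E_\alpha)$.

**(2)** Partition $\Omega$ into sets $\Omega_n$, $n\ge1$, of measure $m_n=3|\Omega|4^{-n}$. Choose a bounded set $\Omega_0\subset\complement\Omega$ of measure $m_0=3|\Omega|$. For $1<b\le4$ and $n\ge0$ define
$$k^{(b)}=\frac1{m_{n+1}}\ \text{ on }\Omega_n\times\Omega_{n+1},\qquad k^{(b)}=\frac b{m_n}\ \text{ on }\Omega_{n+1}\times\Omega_n,$$
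and $k^{(b)}=0$ elsewhere. The integrals $\int k_s^{(b)}dy$ are bounded. Hence (L) and (K) hold, and $H=L^2(\Omega)$.

Let $\bar u_n$ be the mean of $u$ over $\Omega_n$. Then
$$\mathcal Lu=(1+b)u-\bar u_{n+1}-b\,\bar u_{n-1}\quad\text{on }\Omega_n,\ n\ge1 .$$
The two averaging operators have norms at most $2$ and $\frac12$ on $L^2(\Omega)$. Thus $\mathcal E(u,u)\ge(\frac b2-1)\|u\|_2^2$, and the problem is well posed for $b>2$.

The kernel $k^{(4)}$ is symmetric, and $\frac14k^{(4)}\le k^{(b)}\le k^{(4)}$. So every $k^{(b)}$ satisfies (1.2), the Poincaré–Friedrichs inequality, $(P_+)$ and (T). Nevertheless, for $1<b<2$, the function equal to $b^n-1$ on $\Omega_n$ lies in $H$ and solves $\mathcal Lu=0$.

The ratio of $k^{(2+\varepsilon)}$ to $k^{(2-\varepsilon)}$ tends uniformly to $1$ as $\varepsilon\to0$. No condition that is invariant under passing to a comparable kernel can therefore characterize well-posedness.

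### 6.2. Non-integrable kernels

**(3)** Condition (a) of Theorem 5.2 is optimal for every $\nu$. Let $\nu$ be as in Section 5.1, with $\int(1\wedge|\xi|)\nu<\infty$. Take a ball $Z\subset\Omega$, say $Z=B_r(0)$, and put
$$k(x,y)=\begin{cases}\nu(x-y)+|x-y|^{-d-3/2}&\text{on }(Z\times Z)\cup(\complement Z\times\complement Z),\\ \nu(x-y)\mathbf 1_{\{|x-y|>r\}}+\mathbf 1_{\{|x-y|<3r\}}&\text{on }\complement Z\times Z,\\ 0&\text{on }Z\times\complement Z.\end{cases}$$
Conditions (L) and (K) hold, and $Z$ is a trap. We claim that
$$\iint(u_x-u_y)^2\nu(x-y)\le C[u]^2\quad\text{for all }u\in L^2(\mathbb R^d).$$

Only the part $J$ of the integral with $x\in Z$, $y\notin Z$ and $|x-y|\le r$ needs an estimate. Let $U=B_{2r}\setminus\overline Z$, let $v$ be $u$ minus its mean over $Z$, and put $\bar\nu(t)=\int_{|\xi|>t}\nu$. Then
$$J\le2\int_{B_{2r}}v_x^2\,\bar\nu\big(\big||x|-r\big|\big)\,dx,\qquad\int_0^r\bar\nu(t)\,dt=\int(|\xi|\wedge r)\nu<\infty .$$
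The extension and trace theorems for $H^{3/4}$ bound the $L^2$-norms of $v$ on the spheres with radii in $(r/2,2r)$ uniformly. Since $\bar\nu(r/2)<\infty$, we get
$$J\le C\big(\|v\|^2_{H^{3/4}(Z)}+\|v\|^2_{H^{3/4}(U)}\big).$$
Both Slobodeckij seminorms are bounded by $[u]$. For the $L^2$-norms, Jensen's inequality gives
$$\int_{B_{2r}}v^2\le|Z|^{-1}\int_{B_{2r}}\int_Z(u_x-u_y)^2\le C[u]^2,$$
because $k_s$ is bounded below on $B_{2r}\times Z$. This proves the claim.

A multiple of $k$ thus satisfies $(E_\nu)$. By Theorem 5.1, existence, uniqueness and the maximum principle all fail. Taking $\nu(\xi)=|\xi|^{-d-\alpha}$ shows that, for every $\alpha<1$, condition (1.2) cannot simply be deleted from [FKV, Theorems 4.1 and 4.4].

**(4)** Let $k(x,y)=b(x)|x-y|^{-d-\alpha(x)}$ be as in Example (14) of [FKV]. It satisfies (L) and (K) [SW]. It is positive, so (T) holds. Condition $(E_\nu)$ holds with $\nu(\xi)=c|\xi|^{-d-\inf\alpha}\mathbf 1_{B_1}(\xi)$. By Theorem 5.1, the problem is well posed without truncation of the kernel.

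**(5)** Assume $(E_\alpha)$ with $\alpha<d$. In $(\widetilde K)$, require only that $W(x)=\int k_a^2/\widetilde k\,dy$ lie in $L^{d/\alpha}(\Omega)$, the endpoint exponent of [KW]. Splitting $W$ into a bounded part and a part with small $L^{d/\alpha}$-norm, the Sobolev inequality gives
$$\int W\varphi^2\le\varepsilon\|\varphi\|^2+C_\varepsilon\|\varphi\|_2^2 .$$
Hence (B) and (G) hold. The problem is well posed exactly when (T) holds, and always if $\alpha\ge1$.

**(6)** Let $k$ be the kernel (1.3). Then $k_s\asymp|x-y|^{-d-\alpha}$. Since $2\beta<\alpha$, the second summand contributes at most $C[u]\|\varphi\|_2$ to the integral in (B).

The truncated antisymmetric parts of the first summand act as purely imaginary Fourier multipliers. As $\alpha<1$, these are bounded by
$$\int|\sin(\xi\cdot\zeta)|\,|\xi|^{-d-\alpha}d\xi=C|\zeta|^\alpha,$$
and they converge pointwise as $\varepsilon\to0$. Their contribution vanishes for $\varphi=u$. So (B) and (G) hold. The telescoping argument of (1) gives $(P_+)$, and Theorem 5.2(b) applies.

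The table summarizes the examples. A question mark means that the answer depends on the particular kernel.

| | (1) | (2), $b<2$ | (3) | (4) | (5) | (6) |
|---|---|---|---|---|---|---|
| (K) | ✓ | ✓ | ✓ | ✓ | ? | – |
| (T) | ✓ | ✓ | – | ✓ | ? | ✓ |
| (S) | ✓ | – | ✓ | ✓ | ✓ | ✓ |
| well posed | ✓ | – | – | ✓ | ? | ✓ |

### Index of conditions

- (L), (K), $(E_\alpha)$: Section 1.
- (B), $(\widetilde K)$: Section 2.2.
- (T), (S), $(P_+)$: Section 2.3.
- (G): Section 3.1.
- $(E_\nu)$: Section 5.1.
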